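\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\iv}{^{-1}}
\newcommand{\ph}{\varphi}

\title{Loop Isotopes of One-Sided F-Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kepka, Kinyon and Phillips proved that two-sided F-quasigroups are isotopic
to Moufang loops. We show that a loop isotopic to a left F-quasigroup is
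Moufang as soon as it is a right M-loop, and we characterize the loops which
arise. We then treat the one-sided half of Belousov's problem. Up to isotopy,
the finite left F-quasigroups are exactly the semidirect products of finite
groups by finite Belousov--Onoi loops, and every left F-quasigroup is a
subloop of a semidirect product. Examples show that these results are sharp,
and that the direct product decompositions stated in the literature are false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{quasigroup} $(Q,\cdot)$ is a set with a binary operation whose left
and right multiplications are all bijective. Its divisions are written
$\backslash$ and $/$. A \emph{loop} is a quasigroup with a neutral element.
As in \cite{KKP}, loops are written additively, with neutral element $0$,
whether or not they are commutative. Two quasigroups are \emph{isotopic} if
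there are bijections $p,q,r$ from the first to the second with
$p(x)q(y)=r(xy)$. For background, see \cite{Bel,Br,Pf}.

\emph{Left} and \emph{right F-quasigroups} are defined, respectively, by
\begin{align*}
x\cdot yz &= xy\cdot (x\backslash x)z, \tag{$F_l$}\\
zy\cdot x &= z(x/x)\cdot yx. \tag{$F_r$}
\end{align*}
An \emph{F-quasigroup} satisfies both identities. The first problem in
Belousov's book \cite{Bel} asks for the loop isotopes of one-sided and of
two-sided F-quasigroups. In the two-sided case the answer is the following.
Here $N(Q)$ is the nucleus of a Moufang loop, and $K(Q)$ is its Moufang center,
that is, the set of elements commuting with every element.

\begin{theorem}[Kepka, Kinyon and Phillips \cite{KKP}]\label{thm:KKP}
A quasigroup $(Q,\cdot)$ is an F-quasigroup if and only if there are a Moufang
loop $(Q,+)$ with $Q=N(Q)+K(Q)$, commuting automorphisms $f,g$ of $(Q,+)$, and
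$e\in N(Q)$ such that, for all $x,y\in Q$,
\begin{gather*}
x\cdot y=f(x)+e+g(y),\\
x+f(x),\ x+g(x)\in N(Q),\qquad -x+f(x),\ -x+g(x)\in K(Q).
\end{gather*}
\end{theorem}

Our aim is to find out what remains of this theorem when $(F_r)$ is weakened,
and when it is deleted.

Let $L_x(y)=x+y=R_y(x)$ be the translations of a loop, and put
$\Sigma=\{L_x: x\in Q\}$. The loop is a \emph{left M-loop} if for every $x$
there is $u$ with $L_x\Sigma=\Sigma L_u$. \emph{Right M-loops} are defined
dually. Moufang loops ($u=-x$) and conjugacy closed loops ($u=x$) are both left
and right M-loops. Golovko \cite{Gol} showed that the loop isotopes of a left
F-quasigroup are left M-loops. The authors of \cite{KKP} found no use for this
property in their proof. It turns out to be all that is needed from one of the
two identities.

\begin{theorem}\label{thm:moufang}
For a loop $Q$, the following are equivalent.
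\begin{enumerate}
\item $Q$ is isotopic to a left F-quasigroup, and also to a (possibly
different) right F-quasigroup.
\item $Q$ is isotopic to a left F-quasigroup and is a right M-loop.
\item $Q$ is isotopic to a left F-quasigroup and is a Moufang loop.
\item $Q$ is isotopic to a Moufang loop $P$ with an endomorphism $\ph$ such
that $x+\ph(x)\in N(P)$ for all $x$, and $x\mapsto x-\ph(x)$ is a permutation
of $P$.
\end{enumerate}
\end{theorem}

To state the results for $(F_l)$ alone, we need two definitions.

\begin{definition}\label{def:pair}
An \emph{F-pair} of a loop $(Q,+)$ consists of a permutation $f$ of $Q$ with
$f(0)=0$ and a mapping $\ph:Q\to Q$ such that
\begin{equation}\label{eq:pair}
x+(f(y)+z)=f(x+y)+(\ph(x)+z)
\end{equation}
for all $x,y,z\in Q$. A \emph{Belousov--Onoi loop} is a loop with an F-pair in
which $\ph$ is bijective.
\end{definition}

Belousov--Onoi loops, also called left S-loops, are the loops associated with
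left distributive quasigroups, that is, with latin quandles \cite{BO,St}.

\begin{definition}\label{def:semi}
Let $A$ be a group and let $B$ be a Belousov--Onoi loop with an F-pair
$(f,\ph)$, $\ph$ bijective. Let $\theta:B\to\Aut(A)$ be a mapping such that
\begin{equation}\label{eq:theta}
\theta_0=1,\qquad \theta_x\theta_{f(y)}=\theta_{f(x+y)}\theta_{\ph(x)}
\qquad (x,y\in B).
\end{equation}
The \emph{semidirect product} $A\rtimes_\theta B$ is the loop on $A\times B$
with $(a,x)+(b,y)=(a\,\theta_x(b),\,x+y)$.
\end{definition}

\begin{theorem}\label{thm:form}
A quasigroup $(Q,\cdot)$ is a left F-quasigroup if and only if there are a
loop $(Q,+)$ with an F-pair $(f,\ph)$, an automorphism $g$ of $(Q,+)$ with
$fg=gf$, and $e\in Q$ such that
\[
x\cdot y=f(x)+(e+g(y))\qquad\text{for all }x,y\in Q.
\]
\end{theorem}

\begin{theorem}\label{thm:semi}
\leavevmode
\begin{enumerate}
\item Every semidirect product $A\rtimes_\theta B$ is isotopic to a left
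F-quasigroup.
\item Every finite left F-quasigroup is isotopic to a semidirect product
$A\rtimes_\theta B$.
\item Every left F-quasigroup is isotopic to a subloop of a semidirect product
$A\rtimes_\theta B$.
\end{enumerate}
\end{theorem}

Thus the one-sided problem is reduced to groups and latin quandles. We make no
attempt to classify the latter.

The closest earlier work is that of Shcherbacov \cite{Sh}, to whom we owe the
idea of splitting a left F-quasigroup by iterating an endomorphism. That paper
offers a different answer to Belousov's problem. It asserts that every left
F-quasigroup is isotopic to the \emph{direct} product of a group and a
Belousov--Onoi loop. It also asserts (Theorem~4.3 of the arXiv version) that
every F-quasigroup is isotopic to the direct product of a group and a
commutative Moufang loop. Parts (3) and (4) of the next theorem refute these
two statements.

\begin{theorem}\label{thm:sharp}
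\leavevmode
\begin{enumerate}
\item There is a loop of order $324$ which satisfies the conditions of
Theorem~\ref{thm:moufang} but is not isotopic to any F-quasigroup.
\item For every prime $p\ge7$, there is a left and right M-loop of order $p^6$
whose factor loop by its nucleus is not Moufang.
\item There is a left F-quasigroup of order $64$ which is not isotopic to the
direct product of a group and a Belousov--Onoi loop.
\item There is a countable F-quasigroup which is isotopic neither to a
semidirect product $A\rtimes_\theta B$ nor to the direct product of a group and
a commutative loop.
\end{enumerate}
\end{theorem}

By (1), Theorem~\ref{thm:moufang} covers strictly more loops than
Theorem~\ref{thm:KKP}. Conjugacy closed loops are abelian groups modulo their
nuclei \cite{Bas}, so one might hope that the two M-loop conditions alone force
a loop to be Moufang modulo its nucleus. By (2), they do not. By (3) and (4),
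``semidirect'' cannot be replaced by ``direct'' in Theorem~\ref{thm:semi}, and
the word ``subloop'' cannot be removed from its last part.

Theorem~\ref{thm:form} is close to classical material. Its left distributive
case is in \cite{BO}, and it has long been known that left F-quasigroups have
left automorphic loop isotopes (see \cite{Bel,Sh}). Groups with an endomorphism
are used for left F-quasigroups in Sabinin's theory of transsymmetric spaces
\cite{Sab}. We prove everything that we need from this circle of ideas.

The paper is arranged as follows. In \S\ref{sec:prelim} we collect facts about
isotopes and M-loops. In \S\ref{sec:left} we study F-pairs and prove
Theorem~\ref{thm:form}. The main step toward Theorem~\ref{thm:moufang} is a
criterion for the left Bol identity, given in \S\ref{sec:bol}.
Theorem~\ref{thm:semi} is proved in \S\ref{sec:semi}, and the examples of
Theorem~\ref{thm:sharp} occupy \S\ref{sec:examples} and \S\ref{sec:M}.

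\section{Preliminaries}\label{sec:prelim}

Mappings are composed from right to left. For a loop $(Q,+)$, let $\LL$, $\RR$
and $\MM$ be the groups generated by the left, the right, and all translations.
Let $\LL_0$ be the stabilizer of $0$ in $\LL$. The left, middle and right
nuclei are $N_\lambda,N_\mu,N_\rho$, and $N$ is their intersection. The
centralizer of $\RR$ in $\Sym(Q)$ is $\{L_n:n\in N_\lambda\}$. We have
$n\in N_\mu$ if and only if $\Sigma L_n=\Sigma$. The elements of $N_\rho$ are
fixed by $\LL_0$. Since $\Sigma$ is sharply transitive, an inclusion
$\gamma\Sigma\delta\subseteq\Sigma$ with $\gamma,\delta\in\Sym(Q)$ is always an
equality.

An \emph{autotopism} is a triple $(p,q,r)$ of permutations with
$p(x)+q(y)=r(x+y)$. Thus $r$ is the third component of an autotopism if and
only if $r\Sigma=\Sigma q$ for some permutation $q$.

We use the following standard facts \cite{Bel,Br,Pf}. Every loop isotopic to
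$(Q,+)$ is isomorphic to a \emph{principal isotope}
$x\oplus y=R_a\iv(x)+L_b\iv(y)$. A principal isotope has the same groups
$\LL,\RR,\MM$, the same congruences, and the same third components of
autotopisms as $(Q,+)$. It has the same partition into cosets of the center.
For Moufang loops it also has the same partition into cosets of the nucleus,
and the two nuclei are isomorphic. A loop isotopic to a group is isomorphic to
that group.

A loop is \emph{left Bol} if $L_x\Sigma L_x=\Sigma$ for all $x$. In that case
$L_x\iv=L_{-x}$. A loop is Moufang if and only if it is left Bol and flexible
($L_xR_x=R_xL_x$). Both classes are closed under isotopy. In a Moufang loop,
$x\mapsto -x$ is an antiautomorphism, two elements generate a group, and
$N_\lambda=N_\mu=N_\rho$ is normal. Whether three elements associate depends
only on their cosets modulo this normal nuclear subloop. Hence any two elements
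together with $N$ generate a group.

\begin{lemma}\label{lem:Minv}
A loop is a left M-loop if and only if every element of $\LL$ is the third
component of an autotopism. Consequently the classes of left M-loops and of
right M-loops are closed under isotopy.
\end{lemma}

\begin{proof}
Third components form a group, so the condition is necessary. Conversely, if
$L_x\Sigma=\Sigma q$, then $\Sigma=L_x\iv\Sigma q$ contains $L_x\iv L_xq=q$.
\end{proof}

\begin{lemma}\label{lem:rightM}
Let $(Q,+)$ be a right M-loop.
\begin{enumerate}
\item $\LL$ is normal in $\MM$.
\item If $Q$ is left Bol, then $Q$ is Moufang.
\item If $Q$ is also a left M-loop, then $N$ is a normal subloop.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in Q$. By definition there are $w\in Q$ and a permutation $q$ such that
$(x+y)+z=(x+w)+q(y)$ for all $x,y$. Taking $x=0$ gives $q=L_w\iv R_z$. Reading
the identity as a function of $y$, and then of $x$, we obtain
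\begin{equation}\label{eq:rightM}
R_zL_xR_z\iv=L_{x+w}L_w\iv,\qquad R_zR_y=R_{q(y)}R_w .
\end{equation}
The permutations $L_{x+w}L_w\iv$ generate $\LL$, and (1) follows.

For (2): the left Bol identity can be written as
\begin{equation}\label{eq:bol}
L_x\iv R_yL_x=R_{x+y}R_x\iv .
\end{equation}
The first equation of \eqref{eq:rightM} with $x=-w$ shows that $R_z$ commutes
with $L_w$. Hence $q(w+z)=z+z$, and $R_{w+z}R_w\iv=R_z$ by \eqref{eq:bol}. The
second equation of \eqref{eq:rightM} with $y=w+z$ now gives $R_{z+z}=R_z^2$.
Then \eqref{eq:bol} with $x=y=z$ gives $L_z\iv R_zL_z=R_z$. So $Q$ is flexible.

For (3): by the dual of (1), $\MM$ normalizes $\RR$, and hence normalizes
$\{L_n:n\in N_\lambda\}$. The orbits of the latter group therefore form a
congruence, so $N_\lambda$ is normal. For $n\in N_\lambda$ and $x\in Q$ we have
$L_xL_n=L_mL_x\in\Sigma$ for some $m\in N_\lambda$. Thus
$N_\lambda\subseteq N_\mu$. Dually $N_\rho$ is normal, and so is
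$N=N_\lambda\cap N_\rho$.
\end{proof}

\section{Left F-quasigroups}\label{sec:left}

Let $(Q,+)$ be a loop and $f$ a permutation of $Q$ fixing $0$. Let $\Gamma$ be
the set of those $\gamma\in\Sym(Q)$ for which there is
$\sigma(\gamma)\in\Sym(Q)$ with
\begin{equation}\label{eq:Gamma}
\gamma L_{f(y)}=L_{f\gamma(y)}\,\sigma(\gamma)\qquad\text{for all }y\in Q.
\end{equation}
Taking $y=0$ shows that $\sigma(\gamma)=L_{f\gamma(0)}\iv\gamma$. It is
immediate from \eqref{eq:Gamma} that $\Gamma$ is a group and that
$\sigma:\Gamma\to\Sym(Q)$ is a homomorphism.

\begin{lemma}\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item The elements of $\Gamma$ fixing $0$ are precisely the automorphisms of
$(Q,+)$ commuting with $f$. They are fixed by $\sigma$.
\item $f$ belongs to an F-pair $(f,\ph)$ if and only if
$\Sigma\subseteq\Gamma$. In that case $\sigma(L_x)=L_{\ph(x)}$.
\end{enumerate}
\end{lemma}

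\begin{proof}
For (1): if $\gamma\in\Gamma$ fixes $0$, then $\sigma(\gamma)=\gamma$, so
$\gamma(f(y)+z)=f\gamma(y)+\gamma(z)$. Taking $z=0$ gives $\gamma f=f\gamma$,
and then $\gamma$ is an automorphism. The converse is clear.

For (2): identity \eqref{eq:pair} is \eqref{eq:Gamma} with $\gamma=L_x$ and
$\sigma(\gamma)=L_{\ph(x)}$. It remains to see that $L_x\in\Gamma$ implies
$\sigma(L_x)\in\Sigma$. Choose $y$ with $f(x+y)=x$. Then \eqref{eq:Gamma} gives
$\sigma(L_x)=L_{f(y)}$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $(f,\ph)$ be an F-pair of $(Q,+)$.
\begin{enumerate}
\item $L_x=L_{f(x)}L_{\ph(x)}$, and in particular $x=f(x)+\ph(x)$.
\item $L_x\Sigma=\Sigma L_{\ph(x)}$, so $Q$ is a left M-loop.
\item $\ph$ is an endomorphism of $(Q,+)$ commuting with $f$.
\item $\sigma$ restricts to an endomorphism of $\LL$. Every element of $\LL_0$
is fixed by $\sigma$, and is an automorphism commuting with $f$ and $\ph$.
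\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from \eqref{eq:pair}. Let $\gamma\in\LL$.
Evaluating $\gamma=L_{f\gamma(0)}\sigma(\gamma)$ at $0$ and comparing with (1),
we get $\sigma(\gamma)(0)=\ph\gamma(0)$. Applied to $\gamma L_y$, this gives
$\sigma(\gamma)\ph=\ph\gamma$. For $\gamma=L_x$, this says that $\ph$ is an
endomorphism. Now
\[
\ph f(x)+\ph^2(x)=\ph(x)=f\ph(x)+\ph^2(x)
\]
by (1), which proves (3). Part (4) follows from Lemma~\ref{lem:Gamma} and
$\sigma(\gamma)\ph=\ph\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
Write $\lambda_x(y)=x\cdot y$ and $\alpha(x)=x\backslash x$. Then $(F_l)$ reads
$\lambda_x\lambda_y=\lambda_{xy}\lambda_{\alpha(x)}$.

Suppose that $(F_l)$ holds. Choose any element $0\in Q$, and put
\[
f(x)=x\cdot\alpha(0),\qquad \gamma=\lambda_0,\qquad
x+y=f\iv(x)\cdot\gamma\iv(y).
\]
Then $(Q,+)$ is a loop with neutral element $0\cdot\alpha(0)=0$. Moreover
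$f(0)=0$ and $\lambda_x=L_{f(x)}\gamma$. So $(F_l)$ becomes
\[
\lambda_xL_{f(y)}=L_{f\lambda_x(y)}\,\gamma\lambda_{\alpha(x)}\gamma\iv .
\]
Thus every $\lambda_x$ lies in $\Gamma$, and so does
$L_{f(x)}=\lambda_x\lambda_0\iv$. By Lemma~\ref{lem:Gamma}, $f$ belongs to an
F-pair. Put $e=\gamma(0)$. By the same lemma, $g=L_e\iv\gamma$ is an
automorphism commuting with $f$. This gives the required form.

Conversely, given the form, put $\gamma=L_eg\in\Gamma$, so that
$\lambda_x=L_{f(x)}\gamma\in\Gamma$. Let $u=\gamma\iv\ph(x)$. Then $x\cdot u=x$
by Lemma~\ref{lem:pair}(1), so $u=\alpha(x)$. By \eqref{eq:Gamma},
\[
\sigma(\lambda_x)=L_{f\ph(x)}\sigma(\gamma)=\gamma L_{f(u)} .
\]
Therefore
$\lambda_x\lambda_y=\lambda_xL_{f(y)}\gamma
=L_{f(xy)}\sigma(\lambda_x)\gamma=\lambda_{xy}\lambda_u$.
\end{proof}

\begin{corollary}\label{cor:pair}
A loop is isotopic to a left F-quasigroup if and only if it is isotopic to a
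loop with an F-pair.
\end{corollary}

\section{Bol and Moufang isotopes}\label{sec:bol}

\begin{theorem}\label{thm:bol}
Let $(Q,+)$ be a loop isotopic to a left F-quasigroup. If $\LL$ is normal in
$\MM$, then $Q$ is a left Bol loop.
\end{theorem}

\begin{proof}
The hypothesis and the conclusion are invariant under isotopy, so we may assume
that $Q$ has an F-pair $(f,\ph)$. The commutator
\[
M_{x,z}=L_x\iv R_z\iv L_xR_z
\]
fixes $0$, and by hypothesis it lies in $\LL$. By Lemma~\ref{lem:pair}(4), it is
an automorphism commuting with $f$ and $\ph$. It fixes $y$ if and only if
$x+(y+z)=(x+y)+z$. Hence
\[
E(x)=\{y: L_xL_y\in\Sigma\}
\]
is the set of common fixed points of the $M_{x,z}$, $z\in Q$. So $E(x)$ is a
subloop invariant under $f$.

Lemma~\ref{lem:pair}(1) says that $\ph(x)\in E(f(x))$. Hence
$\ph f(x)=f\ph(x)\in E(f(x))$. Since $f$ is onto, $\ph(x)\in E(x)$ for all $x$.
Let $x'$ be the right inverse of $x$, so $x+x'=0$. As $E(x)$ is a subloop,
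\begin{equation}\label{eq:inE}
\ph(x')=\ph(x)'\in E(x)\qquad\text{for all }x\in Q .
\end{equation}

Let bars refer to the loop $\bar Q=Q/\ker\ph$. Since $M_{x,z}$ commutes with
$\ph$, it fixes $\ph(y)$ if and only if $\ph M_{x,z}(y)=\ph(y)$. That holds if
and only if $M_{\bar x,\bar z}$ fixes $\bar y$. Thus
\begin{equation}\label{eq:bar}
\ph(y)\in E(x)\iff L_{\bar x}L_{\bar y}\in\bar\Sigma .
\end{equation}
By \eqref{eq:inE} and \eqref{eq:bar}, $L_{\bar x}L_{\bar x'}$ lies in
$\bar\Sigma$. It fixes $\bar0$, so it is the identity. Thus
$L_{\bar x}\iv=L_{\bar x'}$, and $\bar\Sigma$ is closed under inversion.

We now lift this to $Q$. Put $v=\ph(x)$. By \eqref{eq:inE},
$L_xL_{v'}\in\Sigma$, so $L_{\bar x}L_{\bar v}\iv\in\bar\Sigma$. Its inverse
$L_{\bar v}L_{\bar x'}$ is in $\bar\Sigma$ too. By \eqref{eq:bar},
$v'=\ph(x')\in E(v)$, which means that $L_vL_{v'}=1$. But $L_xL_{x'}\in\LL_0$ is
fixed by $\sigma$, and so
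\[
L_xL_{x'}=\sigma(L_xL_{x'})=L_vL_{v'}=1 .
\]
Hence $\Sigma\iv=\Sigma$.

Inverting $L_x\Sigma L_{\ph(x)}\iv=\Sigma$, we get
$L_{\ph(x)}\Sigma L_x\iv=\Sigma$, that is, $L_{\ph(x)}\iv\Sigma L_x=\Sigma$.
Since $L_{f(x)}=L_xL_{\ph(x)}\iv$, it follows that
\[
L_{f(x)}\Sigma L_{f(x)}
=L_x\bigl(L_{\ph(x)}\iv\Sigma L_x\bigr)L_{\ph(x)}\iv
=L_x\Sigma L_{\ph(x)}\iv=\Sigma .
\]
As $f$ is onto, $Q$ is left Bol.
\end{proof}

\begin{lemma}\label{lem:Mpair}
Let $(Q,+)$ be a Moufang loop. Then $(f,\ph)$ is an F-pair if and only if $\ph$
is an endomorphism, $x+\ph(x)\in N$ and $f(x)=x-\ph(x)$ for all $x$, and $f$ is
a permutation.
\end{lemma}

\begin{proof}
Let $(f,\ph)$ be an F-pair. Then
$\Sigma L_{\ph(x)}L_x=L_x\Sigma L_x=\Sigma$. So $L_{\ph(x)}L_x=L_n$, where
$n=\ph(x)+x\in N$. The conjugate $x+\ph(x)$ of $n$ lies in $N$ as well. The
other conditions come from Lemma~\ref{lem:pair}.

Conversely, write $\ph(x)=-x+n$ with $n\in N$. Then
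\[
L_xL_{f(y)}L_{\ph(x)}\iv=L_xL_{f(y)-n}L_x\in\Sigma .
\]
We evaluate this translation at $0$, computing in the group generated by $x,y$
and $N$. The value is $x+y-\ph(y)-\ph(x)=f(x+y)$. This proves \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moufang}]
(1)$\implies$(2): Use Lemma~\ref{lem:Minv} and the duals of
Corollary~\ref{cor:pair} and Lemma~\ref{lem:pair}(2).

(2)$\implies$(3): By Lemma~\ref{lem:rightM}(1) and Theorem~\ref{thm:bol}, $Q$ is
left Bol. By Lemma~\ref{lem:rightM}(2), it is Moufang.

(3)$\implies$(4): Combine Corollary~\ref{cor:pair} and Lemma~\ref{lem:Mpair}.

(4)$\implies$(1): By the same two results, $P$ is isotopic to a left
F-quasigroup. The opposite of that quasigroup is a right F-quasigroup. It is
isotopic to the opposite loop of $P$, which is isomorphic to $P$ by inversion.
\end{proof}

A left distributive quasigroup is idempotent, and so satisfies $(F_l)$. In a
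commutative loop, $\LL=\MM$ and the flexible law holds. Thus we have the
following special cases.

\begin{corollary}
A loop isotopic both to a left distributive quasigroup and to a right
distributive quasigroup is Moufang. So is every commutative loop isotopic to a
left F-quasigroup.
\end{corollary}

\section{Semidirect products}\label{sec:semi}

\begin{lemma}\label{lem:semi}
The loop $A\rtimes_\theta B$ has the F-pair $\hat f(a,x)=(a,f(x))$,
$\hat\ph(a,x)=(1,\ph(x))$.
\end{lemma}

\begin{proof}
For the elements $(a,x),(b,y),(c,z)$, the first coordinates of the two sides of
\eqref{eq:pair} are
\[
a\,\theta_x(b)\,\theta_x\theta_{f(y)}(c)\qquad\text{and}\qquad
a\,\theta_x(b)\,\theta_{f(x+y)}\theta_{\ph(x)}(c).
\]
They agree by \eqref{eq:theta}. The second coordinates agree by \eqref{eq:pair}
in $B$.
\end{proof}

For the rest of this section, let $(Q,+)$ be a loop with an F-pair $(f,\ph)$.
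Put $U=\bigcup_n\ker\ph^n$ and $L(U)=\{L_k:k\in U\}$.

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}
\item $L(U)=\{\gamma\in\LL:\sigma^n(\gamma)=1\text{ for some }n\}$. This is a
normal subgroup of $\LL$ meeting $\LL_0$ trivially.
\item $L_kL_x=L_{k+x}$ for $k\in U$ and $x\in Q$. In particular, $U$ is a group
isomorphic to $L(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\gamma\in\LL$ is uniquely of the form $L_xh$ with $h\in\LL_0$, and
$\sigma^n(\gamma)=L_{\ph^n(x)}h$ by Lemma~\ref{lem:pair}(4). This gives (1). For
(2), write $L_kL_x=L_{k+x}h$ with $h\in\LL_0$. Applying $\sigma^n$, where
$\ph^n(k)=0$, we get $h=1$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $Q$ is finite, then $Q\cong U\rtimes_\theta B$ for some Belousov--Onoi loop
$B$ and some $\theta$.
\end{proposition}

\begin{proof}
Choose $n$ so large that $U=\ker\ph^n$ and $\ph$ restricts to an automorphism of
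the subloop $B=\ph^n(Q)$. Since $f\ph=\ph f$, we have $f(B)=B$. So $(f,\ph)$
restricts to an F-pair of $B$. For $z\in Q$ there is exactly one $x\in B$ with
$\ph^n(x)=\ph^n(z)$. Hence $z$ is uniquely of the form $k+x$ with $k\in U$ and
$x\in B$.

By Lemma~\ref{lem:U}, the formula $L_xL_kL_x\iv=L_{\theta_x(k)}$ defines
$\theta:B\to\Aut(U)$. It satisfies \eqref{eq:theta}, because the translations
$L_x$ satisfy the same relations. Finally, for $k,l\in U$ and $x,y\in B$,
\[
(k+x)+(l+y)=L_kL_xL_l(y)=L_kL_{\theta_x(l)}L_x(y)=(k+\theta_x(l))+(x+y).
\qedhere
\]
\end{proof}

In general the extension need not split. We adapt the embedding of a group
extension in a wreath product, due to Krasner and Kaloujnine \cite{KK}.

\begin{proposition}\label{prop:embed}
$Q$ is isomorphic to a subloop of a semidirect product $A\rtimes_\theta B$.
\end{proposition}

\begin{proof}
Form the direct limits
\[
B=\varinjlim\,(Q\xrightarrow{\ph}Q\xrightarrow{\ph}\cdots),\qquad
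G=\varinjlim\,(\LL\xrightarrow{\sigma}\LL\xrightarrow{\sigma}\cdots).
\]
Denote by $\pi$ both canonical homomorphisms $Q\to B$ and $\LL\to G$ from the
first terms. Their kernels are $U$ and $L(U)$. Since $f$ commutes with $\ph$,
the pair $(f,\ph)$ induces an F-pair of $B$, and its second member is
bijective. Since $\sigma(L_x)=L_{\ph(x)}$, the mapping $x\mapsto L_x$ induces a
mapping $B\to G$, $x\mapsto s_x$. It satisfies $s_{\pi(x)}=\pi(L_x)$, $s_0=1$
and $s_xs_{f(y)}=s_{f(x+y)}s_{\ph(x)}$.

Let $A$ be the group of all mappings $G\to L(U)$ under pointwise multiplication.
Let $G$ act on $A$ by $(w\cdot a)(u)=a(w\iv u)$, and let $\theta_x$ be the
action of $s_x$. Then \eqref{eq:theta} holds.

As $\pi$ is injective on $\LL_0$, there is a mapping $t:\pi(\LL)\to\LL$ with
$\pi t(u)=u$ and $t(\pi(h)u)=h\,t(u)$ for all $h\in\LL_0$. Indeed, we may choose
$t$ freely on representatives of the right cosets of $\pi(\LL_0)$. For
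$\gamma\in\LL$, define $c_\gamma\in A$ by
\[
c_\gamma(u)=t(u)\iv\,\gamma\,t(\pi(\gamma)\iv u)\quad\text{if }u\in\pi(\LL),
\qquad c_\gamma(u)=1\quad\text{otherwise}.
\]
Then $c_{\gamma\delta}=c_\gamma\,(\pi(\gamma)\cdot c_\delta)$, and $c_h=1$ for
$h\in\LL_0$. Since $L_xL_y\in L_{x+y}\LL_0$, we get
\[
c_{L_{x+y}}=c_{L_xL_y}=c_{L_x}\,\theta_{\pi(x)}(c_{L_y}).
\]
Thus $x\mapsto(c_{L_x},\pi(x))$ is a homomorphism $Q\to A\rtimes_\theta B$. If
$x$ is in its kernel, then $x\in U$ and $1=c_{L_x}(1)=t(1)\iv L_xt(1)$. Hence
$x=0$.
\end{proof}

Theorem~\ref{thm:semi} follows from Corollary~\ref{cor:pair},
Lemma~\ref{lem:semi} and these two propositions.

\section{Examples}\label{sec:examples}

In this section we prove parts (1), (3) and (4) of Theorem~\ref{thm:sharp}. Let
$\omega$ generate the multiplicative group of $\FF_4$. For $v,w$ in $\ZZ^3$ or
$\ZZ_3^3$, put
\[
\kappa(v,w)=(v_1-w_1)(v_2w_3-v_3w_2)\in\ZZ_3 .
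\]
Let $C$ be the set $\ZZ_3^3\times\ZZ_3$ with
$(v,t)+(w,t')=(v+w,\,t+t'+\kappa(v,w))$. This is the familiar commutative
Moufang loop of order $81$ and exponent $3$. The two bracketings of a sum of
three elements over $u,v,w$ differ by $\det(u,v,w)$ in the last coordinate. So
$N(C)$ is given by $v=0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
By Lemma~\ref{lem:Mpair}, $f(x)=2x$ and $\ph(x)=-x$ form an F-pair of $C$. Let
$A=(\FF_4,+)$, and let $\theta_{(v,t)}$ be multiplication by $\omega^{v_1}$.
Then $\theta$ is a homomorphism to an abelian group, so \eqref{eq:theta} holds.
The loop $Q=A\rtimes_\theta C$ has order $324$. It is a subdirect product of
$C$ and the alternating group $A_4$, and hence is Moufang. By
Theorem~\ref{thm:semi}(1), it satisfies condition (3) of
Theorem~\ref{thm:moufang}.

The nucleus of $Q$ is the abelian group $A\times N(C)$. So every loop isotope
$Q'$ of $Q$ has an abelian nucleus and maps onto $A_4$. If $Q'=N(Q')+K(Q')$,
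then $Q'$ would be commutative. By Theorem~\ref{thm:KKP}, $Q$ is not isotopic to
an F-quasigroup.
\end{proof}

For the next two examples we need one observation.

\begin{lemma}\label{lem:two}
A Belousov--Onoi loop has no characteristic subloop of order $2$.
\end{lemma}

\begin{proof}
The nonzero element $z$ of such a subloop is fixed by the automorphism $\ph$.
Then $z=f(z)+z$, so $f(z)=0=f(0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
The group $B=(\FF_4,+)$ has the F-pair $f(x)=\omega^2x$, $\ph(x)=\omega x$. Let
$\mathrm{Tr}:\FF_4\to\FF_2$ be the trace, and put
$b(x,y)=\mathrm{Tr}(\omega^2xy^2)$. This is a nonzero $\FF_2$-bilinear form with
\begin{equation}\label{eq:b}
b(x,y)=b(y,\omega x),\qquad b(\omega^2x,\omega x)=\mathrm{Tr}(x^3)=0 .
\end{equation}
On the additive group $A=\FF_2\times\FF_4\times\FF_2$, define
$\theta_x(s,v,t)=(s+b(x,v),\,v+tx,\,t)$. Then
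\begin{equation}\label{eq:thth}
\theta_x\theta_y(s,v,t)=\theta_{x+y}(s,v,t)+(t\,b(x,y),0,0).
\end{equation}
We have $x+f(y)=f(x+y)+\ph(x)$, and $b(x,f(y))=b(f(x+y),\ph(x))$ by
\eqref{eq:b}. So \eqref{eq:theta} holds. The loop $Q=A\rtimes_\theta B$ has
order $64$ and is isotopic to a left F-quasigroup.

The \emph{associator subloop} of a loop is the least normal subloop whose factor
loop is a group. Its order is an isotopy invariant. By \eqref{eq:thth}, $Q$ is
not associative, but it becomes associative modulo the central subloop formed
by the elements $((s,0,0),0)$. So its associator subloop has order $2$. If $Q$
were isotopic to the direct product of a group and a Belousov--Onoi loop $B'$,
then the associator subloop of $B'$ would have order $2$. This contradicts
Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(4)]
On $Q=\ZZ^3\times\ZZ_2\times\ZZ_3$, define
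\[
(v,s,t)+(w,s',t')=(v+w,\ s+s'+v_1w_2,\ t+t'+\kappa(v,w)).
\]
Forgetting $t$ maps $Q$ onto a nonabelian group. Forgetting $s$ and reducing $v$
modulo $3$ maps $Q$ onto $C$. So $Q$ is a subdirect product of these two, and is
Moufang. Its nucleus is given by $v\in3\ZZ^3$, and $K(Q)$ contains all elements
with $v\in2\ZZ^3$. Hence $Q=N(Q)+K(Q)$. The mapping $j(v,s,t)=(-v,s,-t)$ is an
automorphism with $x+j(x)\in N(Q)$ and $-x+j(x)\in K(Q)$. By
Theorem~\ref{thm:KKP}, $x\cdot y=j(x)+j(y)$ defines an F-quasigroup.

Let $Q'$ be a principal isotope of $Q$. By the facts recalled in
\S\ref{sec:prelim}, it has a central subloop $P$ of order $6$ with
$Q'/P\cong\ZZ^3$, and $N(Q')$ maps onto $3\ZZ^3$. Let $P_2,P_3$ be the subgroups
of $P$ of orders $2$ and $3$. Then $Q'/P_3$ is a nonabelian group and $Q'/P_2$
is not associative. So $P$ is the least normal subloop whose factor loop is an
abelian group. In particular, $P$ is invariant under all endomorphisms, and
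$P_2$ is characteristic. Thus $Q'$ is not commutative, and by
Lemma~\ref{lem:two} it is not a Belousov--Onoi loop.

Suppose that $Q'$ is $A\rtimes_\theta B$, or is $A\times B$ with $A$ a group and
$B$ commutative. In either case $A$ lies in the left nucleus, and is the kernel
of an idempotent endomorphism of $Q'$ with image $B$. Let $\varepsilon$ be the
idempotent endomorphism induced on $Q'/P\cong\ZZ^3$. The image of
$1-\varepsilon$ is the image of $A$, and so it is contained in $3\ZZ^3$. Being a
direct summand, it is zero. Hence $Q'=B+P$. Since $P$ is central, $B$ is normal
and $Q'/B$ is an abelian group. So $P\subseteq B$ and $Q'=B$, contrary to the
previous paragraph.
\end{proof}

\section{M-loops}\label{sec:M}

It remains to prove Theorem~\ref{thm:sharp}(2). The Lie algebra below is modeled
on those of indefinite hyper-K\"ahler symmetric spaces \cite{AC}, and in
particular on the examples with nonabelian holonomy found by Kath and Olbrich
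\cite{KO}. No result about such spaces is used.

Let $p\ge7$ be prime. Let $V$ be the $\FF_p$-space with basis $a,b$ (degree
$1$), $c_0,c_1,c_2$ (degree $3$) and $d$ (degree $5$). Define a symmetric
trilinear mapping $T:V^3\to V$ by
\begin{align*}
T(a,a,a)&=c_0,& T(a,a,b)&=c_1,& T(a,b,b)&=c_2,\\
T(b,b,c_0)&=3d,& T(a,b,c_1)&=-d,& T(a,a,c_2)&=d,
\end{align*}
with all other values on unordered triples of basis vectors equal to zero. Put
$D_{x,y}=T(x,y,\cdot)$, and let $\mathfrak h$ be the span of these operators.

Each $D_{x,y}$ is a derivation of $T$. Indeed, on basis vectors the identity
\[
D_{x,y}T(u,v,w)=T(D_{x,y}u,v,w)+T(u,D_{x,y}v,w)+T(u,v,D_{x,y}w)
\]
has nonzero terms only when three of the five arguments are $a$ and two are
$b$. For $(x,y)=(b,b),(a,b),(a,a)$ it then reads $3d=3d$, $-d=-2d+d$ and
$d=3d-2d$, respectively. Consequently
$[D,D_{x,y}]=D_{Dx,y}+D_{x,Dy}$ for $D\in\mathfrak h$.

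Make $\mathfrak g=\mathfrak h\oplus(V\otimes\FF_p^2)$ a Lie algebra by using the
commutator on $\mathfrak h$ and setting
\[
[D,x\otimes u]=Dx\otimes u,\qquad [x\otimes u,y\otimes v]=\det(u,v)D_{x,y}.
\]
For three elements of $V\otimes\FF_p^2$, the Jacobi identity follows from the
symmetry of $T$ and from $\det(u,v)w+\det(v,w)u+\det(w,u)v=0$. Its other cases
follow from the previous paragraph. The algebra is graded in degrees
$1,\dots,5$, and $SL_2(\FF_p)$ acts on it by automorphisms fixing $\mathfrak h$
pointwise.

Since the nilpotency class is less than $p$, the Lazard correspondence applies
\cite[Chapter~10]{Kh}. The Baker--Campbell--Hausdorff formula turns
$\mathfrak g$ into a $p$-group $G$. Subalgebras are subgroups, and ideals are
the same as normal subgroups and have the same cosets. Automorphisms of
$\mathfrak g$ are automorphisms of $G$, and conjugation by $D$ is
$\exp(\mathrm{ad}\,D)$.

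Let $u_1,u_2$ be the standard basis of $\FF_p^2$, and $u_3=u_1+u_2$. Consider
the subgroups $P_i=\mathfrak h\oplus(V\otimes u_i)$. For $i\ne j$ we have
$P_i\cap P_j=\mathfrak h$, and so $P_iP_j=G$ by comparing orders. Thus any left
coset of $P_i$ meets any left coset of $P_j$ in exactly one left coset of
$\mathfrak h$. The rule $gP_1\cdot gP_2=gP_3$ is therefore a well defined
product $G/P_1\times G/P_2\to G/P_3$ with unique divisions. Let $Q$ be the loop
on $G/P_3$ defined by
\[
(x\cdot P_2)+(P_1\cdot y)=x\cdot y .
\]
It has order $p^6$ and neutral element $P_3$. The action of $G$ preserves the
product, so each element of $G$ acts on $Q$ as the third component of an
autotopism.

Let $\tau\in SL_2(\FF_p)$ fix $u_1$ and send $u_2$ to $u_3$. Put
$S=\{g\tau(g)\iv:g\in G\}$. Then $\tau^p=1$, $\tau(S)=S$, and
$gS\tau(g)\iv=S$ for all $g\in G$.

\begin{lemma}\label{lem:S}
The left translations of $Q$ are the permutations induced by the elements of
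$S$. The loop $Q$ is a left and right M-loop.
\end{lemma}

\begin{proof}
The automorphism $\tau$ fixes $P_1$ pointwise and maps $P_2$ to $P_3$. Let
$x=gP_1$. Any $y\in G/P_2$ has the form $gkP_2$ with $k\in P_1$, and then
$x\cdot y=gkP_3=g\tau(g\iv y)$. In particular, $P_1\cdot y=\tau(y)$. So the
left translation by $x\cdot P_2$ is $z\mapsto g\tau(g)\iv z$. By
Lemma~\ref{lem:Minv}, $Q$ is a left M-loop. Interchanging $u_1$ and $u_2$ shows
that it is a right M-loop.
\end{proof}

\begin{lemma}\label{lem:image}
Every Moufang homomorphic image $\bar Q$ of $Q$ is a group.
\end{lemma}

\begin{proof}
Let $\bar s$ be the left translation of $\bar Q$ induced by $s\in S$. The set
$\mathcal N=\{L_n:n\in N(\bar Q)\}$ is a normal subgroup of the left
multiplication group of $\bar Q$. The left Bol identity and $sS=S\tau(s)$ give
\[
\bar\Sigma\,\bar s\iv=\bar s\,\bar\Sigma=\bar\Sigma\,\overline{\tau(s)} .
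\]
Hence $\overline{\tau(s)}\equiv\bar s\iv\pmod{\mathcal N}$ for all $s\in S$.
Iterating $p$ times, we get $\bar s\equiv\bar s\iv$. As $\bar s$ has odd order,
$\bar s\in\mathcal N$. So $N(\bar Q)=\bar Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
The nucleus $N$ of $Q$ is normal by Lemma~\ref{lem:rightM}(3). By
Lemma~\ref{lem:image}, it suffices to show that $Q/N$ is not a group.

The subgroup $\langle S\rangle=[G,\tau]$ is normal in $G$, and $\tau$ acts
trivially on the quotient. So it is an ideal containing
$(\tau-1)\mathfrak g=V\otimes u_1$. It therefore contains
$[V\otimes u_1,V\otimes u_2]=\mathfrak h$. Thus $\mathfrak h$ acts on $Q$ by
elements of $\LL_0$.

The abelian subgroup $V\otimes u_1$ has order $p^6$ and meets $P_3$ trivially.
So $v\mapsto(v\otimes u_1)P_3$ identifies $V$ with $Q$, and $D\in\mathfrak h$
then acts as $\exp D$. From the table of $T$, the vectors annihilated by
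$\mathfrak h$ are the multiples of $d$. Since $\LL_0$ fixes $N$ pointwise,
$|N|\le p$. On the other hand,
\[
\exp(\lambda D_{a,a}+\mu D_{a,b})(a)\equiv a+\lambda c_0+\mu c_1
\pmod{\FF_pd},
\]
so $\LL_0$ has an orbit with at least $p^2$ elements. If $Q/N$ were a group,
every orbit of $\LL_0$ would lie in a coset of $N$. This is impossible.
\end{proof}

\end{document}
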